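\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{An optimal bound and an exact relation between dielectric and
shear relaxation in molecular glass formers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buchenau, Ohl and Wischnewski fitted dielectric spectra with the formula
$\chi=(1-g)/(1+g/r)$, where $g$ is the normalized shear modulus and $r$
is a free parameter. The formula is derived here for a liquid which
relaxes by rearrangements in a polarizable elastic matrix. For
rearrangements of any shape and for any stress-independent dynamic
heterogeneity with detailed balance, it is proved to be a bound, with $r$
fixed by the elastic and dielectric constants. For weakly and for
strongly polar liquids, the bound is optimal for every form of the
spectrum. For long thin regions, the formula is exact. In glycerol and
propylene carbonate, the bound is $r\leq0.37$ and thin regions give
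$r=0.23$, to be compared with the fitted value 0.19.
\end{abstract}

\maketitle

The dielectric constant of an undercooled liquid is much easier to
measure than its shear modulus, and it often serves as a substitute for
it. But the two do not relax together. Buchenau, Ohl and Wischnewski
(BOW) \cite{bow} found a gap of a decade between them in glycerol,
propylene carbonate and ortho-terphenyl (OTP). Later experiments found
the shear modulus to be the fastest of five response functions
\cite{jakobsen,roed}. A theory of the flow ought to say why the shear
comes first, and by how much.

Let
\begin{equation}
g(\omega)=\frac{G(\omega)}{G_\infty},\qquad
\chi(\omega)=\frac{\epsilon(\omega)-n^2}{\epsilon_{low}-n^2},
\end{equation}
where $G_\infty$ and $n^2$ are the high-frequency limits of the shear
modulus and of the dielectric constant, and $\epsilon_{low}$ is the
static dielectric constant. For a weakly polar molecule turning in a
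viscoelastic continuum, the Gemant-DiMarzio-Bishop (GDB) model
\cite{gemant,dimarzio,niss} gives $\chi=1/(1+c_rg)$. If $c_r$ is
calculated from the molecular radius, the dielectric relaxation comes out
a decade too slow. BOW postulated instead that the configurational energy
decays only through a small shear part, and arrived at
\begin{equation}\label{bow}
\chi=\frac{1-g}{1+g/r}.
\end{equation}
They fitted $r=0.19$ in both glycerol and propylene carbonate. Neither
the formula nor this number was derived from the dynamics of the liquid.
The number is essential: the right side of eq.~(\ref{bow}) equals
$(1+r)/(1+g/r)-r$, so with an adjustable $n$ it is the GDB formula with
$c_r=1/r$.

Buchenau later related the two spectra by assuming equal shear and dipole
fluctuation spectra \cite{bu2010}. He also developed a theory of Eshelby
transitions with a lifetime of eight Maxwell times, in which the
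dielectric time remains a fit parameter \cite{bu2018}. Schirmacher, Ruocco
and Mazzone \cite{schirmacher} treated the shear modulus of a
heterogeneous liquid in an effective-medium approximation. For static
composites, there are the exact Hashin-Shtrikman bounds \cite{hs}, as
well as bounds which link one material property to another
\cite{milton,gibiansky}. We borrow from the latter the idea of using the
solution of one problem as a trial field for a second one. Here it is
applied to a heterogeneity which fluctuates in time, and to the two
different long-range fields of a strain and of a dipole.

To state the result, put $s=i\omega$. If $\phi(s)$ is the Laplace
transform of a normalized relaxation function, define
\begin{equation}
m(s)=\frac{s\phi}{1-s\phi}.
\end{equation}
Thus $m_G=g/(1-g)$ for the shear and $m_\epsilon=(1-\chi)/\chi$ for the
polarization. For $s\to0$, $m/s$ becomes the mean relaxation time.
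Eq.~(\ref{bow}) says that $m_\epsilon=Am_G$ with $A=1+1/r$. We need the
two material constants
\begin{equation}
\mu=1-\frac{4G_\infty}{3c_{11}},\qquad q=\frac{\epsilon_{low}}{n^2},
\end{equation}
where $c_{11}$ is the high-frequency longitudinal modulus. Under
assumptions (i) to (iii) below, we prove that for all real $s>0$
\begin{equation}\label{main}
m_\epsilon\geq A_0m_G,\quad\text{that is}\quad
\chi\leq\frac{1-g}{1+g/r_0},
\end{equation}
where $A_0=1+1/r_0$ is given by
\begin{subequations}\label{a0}
\begin{align}
A_0&=\frac{5}{2+\mu}\,\frac{q+2}{3}
&&\text{(weakly polar)},\label{weak}\\
A_0&=\frac{5(2+\mu)}{8\mu}\,\frac{3q}{2q+1}
&&\text{(strongly polar)}.\label{strong}
\end{align}
\end{subequations}
For $c_{11}=4G_\infty$ ($\mu=2/3$), the first line holds for $q\leq2.6$
and the second for $q\geq6$; the ranges for other $\mu$ follow from
eq.~(\ref{cond}). We then show that these constants cannot be improved,
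whatever the shape of the spectrum. Finally, we show that
eq.~(\ref{bow}) is exact for needle-shaped regions, and calculate their
$r$.

The liquid is described by two continuum fields $a({\bf x})$ in a
periodic box of volume $V$. One is the stress-free shear strain left
behind by the rearrangements \cite{eshelby}, with $d=5$ components. The
other is the orientational polarization, with $d=3$. At fixed sample
shape and with shorted electrodes, each has a harmonic free energy density
$\frac12\sum_{\bf k}a_{\bf k}^\dagger K({\bf k})a_{\bf k}$. We choose
units in which $K(0)$ is the unit matrix $I$. The relaxation function
describes the decay of an initially uniform $a$.

Take ${\bf k}\neq0$ along the axis 3. The depolarizing field gives
$K_\epsilon={\rm diag}(1,1,q)$. In the elastic case, a displacement wave
can adapt only the strain components 13, 23 and 33. Therefore $K_G$ has
the eigenvalue 0 for the shears 13 and 23, and the eigenvalue 1 for the
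two normalized shears $E_1$, $E_2$ in the plane 12. For the axial shear
$E_0={\rm diag}(-1,-1,2)/\sqrt6$, one has to minimize
$G_\infty(1-\sqrt{2/3}\,e_{33})^2+\frac12(c_{11}-\frac43G_\infty)e_{33}^2$
over $e_{33}$. The minimum is $\mu G_\infty$, so the eigenvalue is $\mu$.
The zero eigenvalues do no harm, because only the energy and the force
$Ka$ enter below.

The assumptions on the dynamics are the following.

(i) A mobility state $\alpha$ contains everything which decides where and
how fast the liquid rearranges, for instance the local densities and
barriers. It performs a Markov process with equilibrium probabilities
$p_\alpha$ and equilibrium fluxes $w_{\alpha\alpha'}=w_{\alpha'\alpha}$.
The rates do not depend on the shear stress or on the polarization.

(ii) In the state $\alpha$, a linear space $S_\alpha$ of spatial patterns
is unlocked. Every component of either field can change by any function
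in $S_\alpha$, and these amplitudes are in thermal equilibrium. The rest
of the field is frozen.

(iii) The sample is isotropic and macroscopic, so that the spatial average
of the response does not depend on $\alpha$. The precise condition follows
eq.~(\ref{split}).

For a molten region, $S_\alpha$ consists of all functions which vanish
outside the region. For an Eshelby transition, it consists of the
multiples of the function which is one inside and zero outside. A brief
event is a state with $p_\alpha\to0$ at fixed fluxes. Nothing is assumed
about the sizes, shapes, overlaps or correlations of the regions. Frozen
rate distributions, rate exchange \cite{diezemann} and dynamic
facilitation \cite{garrahan} are all allowed. The slow elastic rotation of
the GDB model is left out.

We begin with a minimum principle. On entering the state $\alpha$, the
thermal average of the field changes from $a$ to $R_\alpha a$. Since the
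energy is harmonic, $R_\alpha$ is linear. The change lies in $S_\alpha$,
and the new force is orthogonal to $S_\alpha$. Let $a_\alpha$ be the
average field, given the state $\alpha$. We treat it as a $d\times d$
matrix, with one column for each direction of the initial field. It obeys
\begin{equation}
p_\alpha\dot a_\alpha=\sum_{\alpha'}w_{\alpha\alpha'}
(R_\alpha a_{\alpha'}-a_\alpha),\quad a_\alpha(0)=R_\alpha I.
\end{equation}
From now on, $a_\alpha$ denotes the Laplace transform at a real $s>0$.
Then $Ka_\alpha$ is orthogonal to $S_\alpha$, and $v=a$ satisfies
\begin{equation}\label{adm}
sp_\alpha v_\alpha+\sum_{\alpha'}w_{\alpha\alpha'}(v_\alpha-v_{\alpha'})
-p_\alpha I\ \in\ S_\alpha
\end{equation}
for each matrix element. We call any family $v_\alpha$ with this property
admissible. Note that eq.~(\ref{adm}) does not contain $K$.

Let $(v,v')$ be the spatial average of ${\rm tr}(v^TKv')/d$, and
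\begin{align}
\langle v,v'\rangle={}&s\sum_\alpha p_\alpha(v_\alpha,v'_\alpha)
\nonumber\\
&+\frac12\sum_{\alpha\alpha'}w_{\alpha\alpha'}
(v_\alpha-v_{\alpha'},v'_\alpha-v'_{\alpha'}).
\end{align}
For an admissible $v$, the symmetry of the fluxes, eq.~(\ref{adm}) and
the orthogonality of $Ka_\alpha$ to $S_\alpha$ give
\begin{equation}
\langle v,a\rangle=\sum_\alpha p_\alpha(I,a_\alpha)=\phi.
\end{equation}
In particular, $\langle a,a\rangle=\phi$. Therefore
$\langle v,v\rangle-\phi=\langle v-a,v-a\rangle\geq0$, and
\begin{equation}\label{min}
\phi=\min_{v\ \text{admissible}}\langle v,v\rangle.
\end{equation}
This is a version of Thomson's principle for reversible Markov chains
\cite{doyle}.

Now split the solution into
\begin{equation}\label{split}
a_\alpha=\phi I+\delta_\alpha+a'_\alpha,
\end{equation}
where $\delta_\alpha$ is uniform in space and $a'_\alpha$ contains the
Fourier components with ${\bf k}\neq0$. Assumption (iii) means that
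$\langle\delta,\delta\rangle$ vanishes in the macroscopic limit. In this
limit, $\langle a,a\rangle=\phi$ becomes
\begin{equation}\label{fluct}
\langle a',a'\rangle=\phi-s\phi^2.
\end{equation}

These two relations allow us to compare two different fields, 1 and 2.
For each of them, let $U(X)={\rm tr}(X^TK({\bf k})X)/d$. Suppose there is
a linear map $\mathcal L$ from the matrices of the first field to those
of the second, with $\mathcal L(I)=I$, such that
\begin{equation}\label{symbol}
U_2(\mathcal L(X))\leq\kappa\,U_1(X)
\end{equation}
for all real $X$ and all ${\bf k}\neq0$. Then
\begin{equation}\label{comp}
m_2(s)\leq\kappa\,m_1(s).
\end{equation}

To prove this, take the exact solution $a$ of the first problem and form
\begin{equation}
v_\alpha=(1-z)I/s+z\mathcal L(a_\alpha)
\end{equation}
with a real number $z$. This family is admissible for the second problem,
because $\mathcal L$ only forms linear combinations of matrix elements
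and maps $I$ to $I$. With $\chi_1=1-s\phi_1$, its uniform part is
$(1-z\chi_1)I/s$, apart from the vanishing contribution of $\delta$. For
the rest, apply eq.~(\ref{symbol}) to the real and the imaginary part of
each Fourier component. Eqs.~(\ref{min}) and (\ref{fluct}) give
\begin{equation}
s\phi_2\leq(1-z\chi_1)^2+z^2\kappa\chi_1(1-\chi_1).
\end{equation}
For $z\chi_1=1/(1+\kappa m_1)$, the right side is
$\kappa m_1/(1+\kappa m_1)$. This is eq.~(\ref{comp}).

To get eq.~(\ref{main}), let the polarization be the first field and the
shear the second. For a $3\times3$ matrix $X$, let $u={\rm tr}X/3$ and
let $D$ be its symmetric traceless part. We define $\mathcal L(X)$ by its
action on a shear strain $E$,
\begin{equation}\label{map}
\mathcal L(X)E=uE+c\left[DE+ED-\tfrac23{\rm tr}(DE)\,I\right],
\end{equation}
with a constant $c$ still to be chosen. The map commutes with rotations,
so it suffices to take ${\bf k}$ along the axis 3. Since $\mathcal L(X)$
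is symmetric,
\begin{equation}
U_G=\tfrac15\left(\mu|\mathcal LE_0|^2+|\mathcal LE_1|^2
+|\mathcal LE_2|^2\right).
\end{equation}
Both $U_G$ and $U_\epsilon$ are invariant under rotations about
${\bf k}$ and under reflections in planes containing ${\bf k}$. Therefore
they separate into four kinds of blocks.

For $X=uI+y\,{\rm diag}(-1,-1,2)$, one has $\mathcal LE_0=(u+2cy)E_0$ and
$\mathcal LE_{1,2}=(u-2cy)E_{1,2}$. With $\lambda=(2-\mu)/(2+\mu)$,
\begin{align}
U_G&=\frac{2+\mu}{5}\left(u^2-4\lambda c\,uy+4c^2y^2\right)\nonumber\\
&=\frac{8\mu}{5(2+\mu)}u^2+\frac{2+\mu}{5}(2cy-\lambda u)^2,\label{ug}\\
U_\epsilon&=\frac{(q+2)u^2+4(q-1)uy+2(2q+1)y^2}{3}\nonumber\\
&=\frac{3q}{2q+1}u^2+\frac{2(2q+1)}{3}
\left(y+\frac{q-1}{2q+1}u\right)^2.\label{ue}
\end{align}
For the pair $X_{13}$, $X_{31}$, and likewise for $X_{23}$, $X_{32}$,
\begin{align}
U_G&=c^2(6+\mu)(X_{13}+X_{31})^2/60,\nonumber\\
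U_\epsilon&=(X_{13}^2+qX_{31}^2)/3.
\end{align}
For $X={\rm diag}(1,-1,0)$ and its partner rotated by $45^\circ$,
$U_G=4c^2(1+\mu)/15$ and $U_\epsilon=2/3$. For the antisymmetric part in
the plane 12, $U_G=0$.

We put $\kappa=1/A_0$ and choose
\begin{equation}\label{cc}
c=-\frac{q-1}{\lambda(q+2)}\qquad\text{or}\qquad
c=-\frac{\lambda(2q+1)}{2(q-1)}
\end{equation}
for eq.~(\ref{weak}) or eq.~(\ref{strong}), respectively. In both cases,
the first block of $\kappa U_\epsilon-U_G$ is a perfect square times
$\frac23(2q+1)\kappa-\frac45(2+\mu)c^2$. This is seen from the first
lines of eqs.~(\ref{ug}) and (\ref{ue}) in the weak case, and from the
second lines in the strong case. So eq.~(\ref{symbol}) holds in all
blocks if
\begin{equation}\label{cond}
\frac{\kappa}{c^2}\geq\max\left\{\frac{6(2+\mu)}{5(2q+1)},
\frac{(6+\mu)(q+1)}{20q},\frac{2(1+\mu)}{5}\right\}.
\end{equation}
For $\mu=2/3$, the second entry never exceeds the third. In the weak
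case, the first and the third require $8(q-1)^2\leq(2q+1)(q+2)$ and
$5(q-1)^2\leq3(q+2)$, both true for $1\leq q\leq2.6$. For $q\geq6$, the
third entry is the largest. In the strong case it requires
$5q(2q+1)\leq16(q-1)^2$, which is true there. This proves
eq.~(\ref{main}).

Since $U_\epsilon$ grows with $q$, the constant for $q=2.6$ remains valid
between the two ranges. The choice $c=0$ gives the weaker constant
$15q/[(2+\mu)(2q+1)]$ for all $\mu$ and $q$. The proof also goes through
if the shear has more unlocked patterns than the polarization, that is, if
some rearrangements fail to turn the dipoles. There is no inequality in
the opposite direction: thin slip planes relax the shear and leave nearly
all dipoles untouched.

The comparison has a by-product. Let $m_0$ belong to a scalar field with
$K=1$. For molten regions, its relaxation function is the probability
that a molecule has not yet been in one. The maps $u\to uI$ and
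$X\to{\rm tr}X/3$ give
\begin{equation}\label{local}
m_G\leq\frac{2+\mu}{5}m_0,\quad
\frac{3q}{2q+1}m_0\leq m_\epsilon\leq\frac{q+2}{3}m_0.
\end{equation}
For frozen rates, the first inequality has the Hashin-Shtrikman form
\cite{hs}. The second shows that the two classical local-field
corrections, Glarum's \cite{glarum} and the Lorentz-field factor of Debye
\cite{debye}, are a lower and an upper bound.

Next we show that eq.~(\ref{a0}) is optimal. Consider a fixed set of
units $i$, each of which unlocks a space $S_i$ briefly, at random times
with the rate $\gamma_i$. There is one locked state 0 with $p_0=1$, and
one brief state for each unit, with $w_{0i}=\gamma_i$. The admissible
families are $sv_0=I-\sum_ib_i$ and $v_i=v_0-b_i/\gamma_i$, with $b_i$ in
$S_i$. Writing $\|b\|^2=(b,b)$, eq.~(\ref{min}) becomes
\begin{equation}\label{F}
s\phi=\min F,\quad
F=\Big\|I-\sum_ib_i\Big\|^2+\sum_i\frac{s}{\gamma_i}\|b_i\|^2.
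\end{equation}

Let $S_i$ be spanned by $\sqrt{f_i}+\psi_i$, where $f_i$ is a positive
number. The real function $\psi_i$ has the mean square one, and Fourier
amplitudes of equal modulus on a spherical shell of wave vectors.
Different units have disjoint shells. In a second variant, we add to
$S_i$ the five functions obtained by multiplying these amplitudes with
the real $l=2$ harmonics of the direction $\hat{\bf k}$.

Write $b_i=\sqrt{f_i}X_i+b'_i$, with a constant matrix $X_i$ and a
nonuniform part $b'_i$. The $b'_i$ are mutually orthogonal. In a large
box, isotropy implies that the smallest $\|b'_i\|^2$ for a given $X_i$ is
$|X_i|^2/C$, with $|X|^2={\rm tr}(X^TX)/d$ and a constant $C$. In the
first variant, $1/C$ is the value of eq.~(\ref{ug}) or (\ref{ue}) at
$u=1$, $y=0$. In the second, take $X_i=I$. By convexity, the best $l=2$
admixture can be chosen covariant under rotations. The only such matrix
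functions are the multiples of $3\hat{\bf k}\hat{\bf k}-I$ for the
polarization, and of its image under $\mathcal L$ with $c\neq0$ for the
shear. So $1/C$ is the minimum of eq.~(\ref{ug}) or (\ref{ue}) over $y$
at $u=1$.

The remaining minimization over the $X_i$ gives
$1/m=C\sum_if_i\gamma_i/(s+\gamma_i+Cf_is)$. Now divide the strength
among more and more units, so that all $f_i$ go to zero. Then
\begin{equation}\label{Y}
\frac{1}{m}=C\,Y(s),\qquad
Y(s)=\int\frac{\gamma f(\gamma)\,d\gamma}{s+\gamma},
\end{equation}
where $f(\gamma)$ is the distribution of the strength over the rates.
Assumption (iii) holds in this limit, because
$\langle\delta,\delta\rangle=\sum_if_i|X_i|^2/\gamma_i\leq
C\phi\max f_i$.

The function $Y$ is the same for both fields. So eq.~(\ref{bow}) holds
exactly, with
\begin{equation}\label{ratio}
1+\frac1r=\frac{C_G}{C_\epsilon}.
\end{equation}
The first variant gives eq.~(\ref{weak}) and the second gives
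eq.~(\ref{strong}). Many very slow units with a finite total rate
contribute a flow term proportional to $1/s$ to $Y$. With this term,
eq.~(\ref{Y}) reproduces any finite sum of Debye processes. Indeed,
$1/m=(1/\phi-s)/s$, and the partial fractions of $1/\phi$ have the
required signs, because $\phi$ decreases between its poles. Thus the
bound is reached for every spectrum, to any accuracy.

These patterns are artificial. But eq.~(\ref{Y}) also holds for ordinary
Eshelby regions, provided they are thin. Place regions of equal shape and
volume $V_0$ independently, with random positions, orientations and
rates. Overlaps are allowed, and $f(\gamma)d\gamma$ is the summed volume
fraction of the regions with rates in $d\gamma$. Let
$\Gamma=\int\gamma f\,d\gamma$ be finite and let $V\to\infty$. Now
$b_i=\psi_iX_i$, where $\psi_i$ is one inside the region and zero
outside. Let $K_i$ be the average of $K\psi_i$ over the region. We put
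\begin{equation}
C=\frac1d\,{\rm tr}K_i^{-1},\qquad g_0=\frac{1}{1+CY}.
\end{equation}
By isotropy, the orientational average of $K_i^{-1}$ is $CI$.

We use the standard properties of Poisson points \cite{kingman}. The mean
of a sum over the points is the density integral of a single term, and
its variance is the density integral of the squared term. Given one
point, the others are again Poisson distributed. Insert into
eq.~(\ref{F}) the trial amplitudes
\begin{equation}
X_i=g_0\frac{\gamma_i}{s+\gamma_i}K_i^{-1}.
\end{equation}
The mean of $I-\sum b_i$ is $g_0I$, and its fluctuation contributes
$\sum\|b_i\|^2$. So the mean of $F$ is $g_0^2+g_0^2CY=g_0$, and
$s\phi\leq g_0$.

For the opposite inequality, let $\rho_i$ be the average of
$K(I-\sum_{j\neq i}b_j)$ over the region $i$, minus $g_0I$. A change
$X_i\to X_i+Z_i$ changes $F$ by
\begin{equation}
\Big\|\sum_i\psi_iZ_i\Big\|^2+\frac{V_0}{Vd}\sum_i{\rm tr}
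\Big(\frac{s}{\gamma_i}Z_i^TK_iZ_i-2Z_i^T\rho_i\Big).
\end{equation}
Drop the first term, which is not negative, and minimize the second. The
possible gain is at most
\begin{equation}\label{gain}
\frac{V_0}{V}\sum_i\frac{\gamma_i|\rho_i|^2}{sK_{min}},
\end{equation}
where $K_{min}$ is the smallest eigenvalue of $K_i$.

The mean of $\rho_i$ is zero. Its variance is an integral over the
position of a second region, which we estimate by Parseval's theorem. Let
$K_{max}$ be the largest eigenvalue of $K({\bf k})$, and let $O({\bf x})$
be the overlap volume of two regions at the distance ${\bf x}$. With the
bar denoting the average over the disorder,
\begin{equation}
\overline{|\rho_i|^2}\leq K_{max}^2\,\xi\int|X|^2f\,d\gamma,\quad
\xi=\frac{1}{V_0^3}\int\overline{O^2}\,d^3x.
\end{equation}
The first integral is at most $g_0^2CY/K_{min}\leq1/(4K_{min})$. With
eq.~(\ref{gain}), it follows that
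\begin{equation}\label{error}
0\leq g_0-s\phi\leq\frac{K_{max}^2}{4K_{min}^2}\,\frac{\Gamma}{s}\,\xi.
\end{equation}
The estimate does not contain the total volume fraction, so it survives
the limit which produces the flow term.

Two needles of radius $h$ and length $L$, crossing at the angle $\theta$,
overlap by at most $8h^3/\sin\theta$. Since $\int O\,d^3x=V_0^2$ and the
mean of $1/\sin\theta$ is $\pi/2$, we get $\xi\leq4h/L$. Therefore
eqs.~(\ref{Y}) and (\ref{ratio}) become exact for long needles, for any
distribution of rates. The reason is the one which makes Onsager's theory
of thin rods exact \cite{onsager}: each needle meets many others, and
each of them only weakly. The limit extends to $s=i\omega$ by Vitali's
theorem, because $s\phi$ is a weighted mean of terms $s/(s+\gamma)$ and is
thus bounded in every sector which avoids the negative axis.

For a long needle, $K_i$ is the average of $K({\bf k})$ over the
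directions normal to its axis. For the polarization, the eigenvalues are
1 and twice $(q+1)/2$. For a normalized shear $E$,
\begin{equation}
E\cdot K_GE=1-2|E\hat{\bf k}|^2
+\tfrac12(1+3\mu)(\hat{\bf k}\cdot E\hat{\bf k})^2.
\end{equation}
The average has the eigenvalues $1/2$ and $(1+3\mu)/8$, twice each, and
$(3+\mu)/4$. Thus eq.~(\ref{bow}) holds with
\begin{equation}\label{needle}
1+\frac1r=\frac{12}{5}\left(1+\frac{4}{1+3\mu}+\frac{1}{3+\mu}\right)
\frac{q+1}{q+5}.
\end{equation}

Thin spherical shells of radius $L$ and thickness $h$ have
$O\leq V_0^2/(8\pi L^2|{\bf x}|)$, so their $\xi$ is also of order $h/L$.
Their $K_i$ is isotropic, which gives eq.~(\ref{weak}). The weakly polar
bound is therefore reached by local regions as well.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
patterns & $C_G$ & $C_\epsilon$ & $r$ ($q=1$) & $r$ ($q=25$)\\
\hline
isotropic & 15/8 & $\frac{3}{q+2}$ & 1.14 & 0.063\\
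with $l=2$ & 5/2 & $\frac{2q+1}{3q}$ & 0.67 & 0.37\\
needles & 344/165 & $\frac{q+5}{3(q+1)}$ & 0.92 & 0.23\\
\hline
\end{tabular}
\caption{Cases in which eq.~(\ref{bow}) is exact, for
$c_{11}=4G_\infty$. The largest value in each of the last two columns is
the bound $r_0$.}
\label{tab1}
\end{table}

We now compare with the published fits. We take $c_{11}=4G_\infty$, as BOW
did for propylene carbonate. Their fitted $n^2$ is 2.8 in glycerol and
4.0 in propylene carbonate. Near the glass transition, the static
dielectric constants are roughly 70 and 100 \cite{lunkenheimer}. So both
liquids have $q\approx25$, and the results are those of Table~\ref{tab1}.

The bound is $A_0=3.7$ or $r_0=0.37$. For $s\to0$, it says that the mean
dielectric time is at least 3.7 Maxwell times. The fitted $r=0.19$
corresponds to 6.3. BOW had to shift the time scales of the two liquids
by factors of 0.7 and 0.6. Even if these are counted against the bound,
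the ratios are 4.4 and 3.8.

Stretching increases the gap. Let the dielectric spectrum be a
Cole-Davidson function with the exponent $\beta$, so that
$m_\epsilon=(1+s\tau)^\beta-1$. By eq.~(\ref{main}), the real $s$ at
which $g=1/2$ exceeds the one at which $\chi=1/2$ by at least
\begin{equation}
\frac{(1+A_0)^{1/\beta}-1}{2^{1/\beta}-1}.
\end{equation}
This factor is 5 for $\beta=2/3$ and 7 for $\beta=1/2$. In these two
liquids, most of the observed decade thus follows without any knowledge
of the rearrangements.

Needles give $r=0.23$ without an adjustable parameter. The value stays
between 0.25 and 0.19 for all $q$ above 15, so two strongly polar liquids
should have nearly the same $r$, as found. String-like motion is known
from simulations \cite{donati}. But the agreement is no proof of strings.
The simulated strings are short, the fits are uncertain by the shifts
just mentioned, and eq.~(\ref{needle}) does not account for the decrease
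of $r$ on heating noted by BOW. In the weakly polar OTP, the bound
$A_0=1.9$ is obeyed, but needles give only 2.1 and do not explain the
decade.

Eq.~(\ref{main}) can be tested without any fit, since
\begin{equation}
\chi(s)=\frac2\pi\int_0^\infty
\frac{\omega\chi''(\omega)}{\omega^2+s^2}\,d\omega,
\end{equation}
and $1-g(s)$ is the same integral over $g''$. For large $s$, it requires
$1-g$ to be at least about $A_0\chi$. A dielectric excess wing must
therefore be accompanied by a stronger mechanical one. This conclusion
does not need the frequency-independent coupling ratio which BOW had to
assume. The most critical test case is decahydroisoquinoline, where the
two loss peaks are only a factor of 1.6 apart \cite{bow,niss}. The
inequality does not refer to peak positions, but this factor is slightly
below the smallest possible $A_0$ of $5/3$. A violation would point to a
failure of the model, for instance to dipoles which turn without relaxing
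the shear.

In conclusion, the BOW formula is both a bound and an exact result for a
liquid which rearranges in a harmonic polarizable matrix with
stress-independent rates. As a bound, it holds for every geometry and
every reversible dynamic heterogeneity, and its constant is optimal in
the weakly and in the strongly polar range. As an exact result, it holds
for thin regions with any spectrum. In both roles, its parameter is
determined by the elastic and dielectric constants. The best constant at
intermediate polarity remains open, as does the effect of
stress-dependent rates.

\end{document}
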